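\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\UU}{\mathscr U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Exactly flat topological bands in magnetic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which topological phases of spin-$\frac12$ electrons are carried by an exactly flat band of a finite-range Hamiltonian, when the band may touch other bands but its projection stays continuous. All phases are, for each of the 1651 magnetic space groups and each of the 528 magnetic layer groups. More precisely, for every finite $r$ the projections of such bands are $C^r$-dense among all symmetric Bloch projections on the same orbitals. In dimension two the touching can be confined to at most four points. In dimension three it can be confined to finitely many points if and only if the Hall vector vanishes. In that case eight points suffice, and otherwise one straight line has to be added.
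\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In Bloch theory a band insulator is a continuous family of orthogonal projections $P(k)\in{\rm Mat}_N(\C)$, labelled by the points of the Brillouin torus $\B$ and compatible with the symmetry group $G$ of the crystal. We call such a family a \emph{symmetric projection} (see Section \ref{sec:basic} for the details). Its \emph{phase} is its homotopy class among the symmetric projections on the same set of orbitals. A lattice Hamiltonian has \emph{finite range} when its Bloch matrix $H(k)$ is a trigonometric polynomial. Our subject is the set of projections which describe an exactly flat band of such a Hamiltonian.

\begin{definition}[Flat projection]\label{def:flat}
Let $Z\subset\B$ be closed, nowhere dense and $G$-invariant. A symmetric projection $P$ is \emph{flat away from $Z$} if there is a symmetric self-adjoint trigonometric polynomial $H$ such that
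$$
\ker H(k)\;=\;\Ran P(k)\qquad\text{for all } k\in\B\setminus Z .
$$
\end{definition}

\noindent
The other bands of $H$ may touch the flat band at the points of $Z$. The projection $P$ is continuous there too, so all its topological invariants are defined. We work under the following hypothesis.

\begin{assumption}[Electronic crystal]\label{ass}
$G$ is a magnetic space group ($d=3$) or a magnetic layer group ($d=2$), and it acts through its double group on particles of spin $\frac12$.
\end{assumption}

\noindent
This includes the ordinary space groups, with or without time reversal.

\medskip

When $Z=\emptyset$ there are strong restrictions. An isolated flat band has vanishing Chern numbers \cite{CMST,DR}, and in the presence of time reversal it has vanishing $\Z_2$-indices \cite{Read}. Examples with $Z\neq\emptyset$ and non-zero Chern number were found in \cite{WTSC,DR}. Recently Li, Wang, Lin, Wang and Song \cite{LWLWS} named the bands with finite $Z$ and stable topology \emph{critical topological flat bands}, and constructed many of them in two and three dimensions.

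\medskip

\emph{Which phases can be realized in this way, and how small can $Z$ be?} To our knowledge this has remained open, and we answer it for every group in Assumption \ref{ass}. Two subsets of $\B$ enter the answer. The first is
\begin{equation}\label{eq:Z0}
Z_0\;:=\;\{k\in\B\ |\ 2k=0\ \text{ and }\ gk=k\ \text{ for all } g\in G\},
\end{equation}
which has at most $2^d$ points. The second is needed only for $d=3$. Let $\Lambda$ be the lattice of translations. The first Chern class of $P$ lies in $H^2(\B,\Z)=\bigwedge^2\Lambda\simeq\Hom(\Lambda,\Z)$. Viewed as a vector of the dual lattice it is the \emph{Hall vector} $\nu(P)$. For $\nu\neq0$ we denote by $\ell_\nu\subset\B$ the closed straight line through $k=0$ with direction $\nu$.

\begin{theorem}[Flat bands in $d=2$]\label{thm:2}
Let $G$ be a magnetic layer group as in Assumption \ref{ass}, and let $0\leqslant r<\infty$ be an integer. Every symmetric projection of class $C^r$ is a $C^r$-limit of symmetric projections of class $C^r$, on the same orbitals, which are flat away from $Z_0$.
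\end{theorem}

\begin{theorem}[Flat bands in $d=3$]\label{thm:3}
Let $G$ be a magnetic space group as in Assumption \ref{ass}. Let $P$ be a symmetric projection of class $C^r$, $0\leqslant r<\infty$, with Hall vector $\nu$.
\begin{itemize}
\item[(1)] If $\nu=0$, then $P$ is a $C^r$-limit of symmetric projections of class $C^r$, on the same orbitals, which are flat away from $Z_0$.
\item[(2)] If $\nu\neq0$, the same holds with $Z_0\cup\ell_\nu$ in place of $Z_0$. No projection with Hall vector $\nu$ is flat away from a finite set.
\end{itemize}
\end{theorem}

\noindent
Both theorems are proved in Section \ref{sec:layers}. Symmetric projections at uniform distance less than $1$ have the same phase, and every phase contains a smooth projection. Hence \emph{every phase contains flat projections of any prescribed finite regularity}. No orbital is added and the unit cell is not enlarged, so fragile and other unstable phases are included. Time reversal forces $\nu=0$. Thus all time-reversal invariant topological insulators of spin-$\frac12$ electrons, whether strong, weak, crystalline or of higher order, are realized with at most eight touching points.

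\medskip

The topological input is a set of generators for the group $K(G)$ of stable phases. For $d=3$, each character $\chi:G\to\{\pm1\}$ has a \emph{Dirac class} $\Delta_\chi\in K(G)$, defined in Section \ref{sec:pairs}. It is the index of a family of Dirac operators which is invertible except at one point of $Z_0$.

\begin{theorem}[Generators of the stable phases]\label{thm:gen}
For every magnetic space group, the kernel of $\nu:K(G)\to\Hom(\Lambda,\Z)$ is generated by the classes of the atomic insulators and the Dirac classes $\Delta_\chi$.
\end{theorem}

\noindent
The proof does not use the list of the magnetic space groups.

\medskip

The material is arranged as follows. {\bf Section \ref{sec:phys}} explains the physical content of the results and compares them with earlier work. In {\bf Section \ref{sec:alg}} we show that approximability by flat projections depends only on the class in $K(G)$, and we produce flat projections from elliptic operators. {\bf Section \ref{sec:gen}} contains the proof of Theorem \ref{thm:gen}. In {\bf Section \ref{sec:layers}} we deal with non-zero Chern classes and complete the proofs. {\bf Appendix \ref{app}} states the duality theorem that we quote from the literature.

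\section{Physical motivation and related literature}\label{sec:phys}

In an exactly flat band the kinetic energy is absent, and the physics at partial filling is governed by the interaction and by the geometry of $P$. Flat bands with non-trivial topology are therefore natural starting points for the study of fractional topological phases. For $r\geqslant1$, Theorems \ref{thm:2} and \ref{thm:3} show that the Berry curvature and the quantum metric of any symmetric $C^1$ band are uniform limits of those of exactly flat bands. A projection of class $C^r$ has correlations which decay faster than $|x|^{-r}$, so any fixed power law can be reached in any phase.

\medskip

A second motivation comes from tensor networks. By Lemma \ref{lem:parent} below, a flat projection has a multiple $qP$ which is a trigonometric polynomial, with $q\neq0$ outside $Z$. The columns of $qP$ are Fourier transforms of compactly supported Wannier-type functions, and they span the band outside $Z$. This is the structure which underlies Gaussian fermionic tensor network states \cite{DR,Read}; see \cite{TMD} for sharp statements about two-band models. Tensor network states for particular phases were built in \cite{WTSC,DR,HBSR,WJBCS}.

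\medskip

The closest earlier work is \cite{LWLWS}. It gives flat bands with several Chern numbers and with the strong $\Z_2$-index in $d=2,3$, and it lists more than $50{,}000$ models whose topology is detected by symmetry indicators. In its systematic construction the continuity of $P$ is enforced by the little group of the touching point. This group has to contain a threefold or fourfold rotation for $d=2$, and has to be cubic for $d=3$. Our theorems need no indicator and no condition on little groups. On the other hand, the models of \cite{LWLWS} are explicit and need no fine tuning, whereas our Hamiltonians are tuned and we give no bound on their range. We make no claim about spinless particles or superconductors.

\medskip

In real algebraic geometry, flat projections are continuous rational maps to a Grassmannian. Kucharz and Kurdyka \cite{KK} proved that complex vector bundles on products of spheres are stratified-algebraic, which gives existence when the only symmetries are translations. Our Lemma \ref{lem:stable} is an equivariant version of an argument which is standard in that subject \cite{Swan,KK}.

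\medskip

Theorem \ref{thm:gen} agrees with the physical pictures of crystalline insulators as sums of strong topological insulators \cite{KPVW} and as networks of two-dimensional insulators \cite{SHQFH,PJFWF}. We prove it in the twisted $K$-theory of Freed and Moore \cite{FM}, using the crystallographic T-duality of Gomi, Kubota and Thiang \cite{GKT}. The duality replaces a Bloch bundle by a clutching function in position space. We normalize the determinant of this function and then deform it cell by cell, a technique used by De Nittis and Gomi \cite{DG} for ``Quaternionic'' bundles in low dimension.

\section{Bloch bundles from an algebraic perspective}\label{sec:alg}

In this section $d$ is $2$ or $3$. From now on the integer $r\geqslant0$ is fixed.

\subsection{Basic facts about Bloch bundles}\label{sec:basic}

An element $g\in G$ consists of an isometry $x\mapsto A_gx+a_g$ of $\R^3$ and a sign $\phi(g)$, equal to $-1$ when $g$ reverses time. The group $G$ is discrete and acts cocompactly on $\R^3$ (if $d=3$) or on an invariant plane (if $d=2$). Pure time reversal is the element $T=({\rm id},-1)$, which may or may not belong to $G$. The translations in $G$ with $\phi=1$ form the lattice $\Lambda$, and $\Gamma:=G/\Lambda$ is finite. We shall use the characters
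$$
\delta(g):=\det A_g,\qquad\quad \eps(g):=\delta(g)\,\phi(g).
$$
On the spinor space $S=\C^2$ let $s_g$ be a lift to $SU(2)$ of the rotation $\delta(g)A_g$, composed with the map $\psi\mapsto i\sigma_2\overline\psi$ if $\phi(g)=-1$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, one has
\begin{equation}\label{eq:spin}
s_g\,(\sigma\cdot v)\,s_g^{-1}\;=\;\eps(g)\;\sigma\cdot(A_gv),\qquad v\in\R^3 .
\end{equation}
The pairs $(g,\pm s_g)$ form the \emph{double group} $\tilde G$. It contains $\Lambda$ as the set of pairs $(\lambda,1)$. An isometric action of $\tilde G$, or of the preimage of a subgroup of $G$, is \emph{spinorial} if $(e,-1)$ acts as $-1$ and each element acts linearly or anti-linearly according to $\phi$.

The group $G$ acts on $\B=\Hom(\Lambda,U(1))$ by $k\mapsto\phi(g)A_gk$. A \emph{Bloch bundle} is a Hermitian vector bundle over $\B$ with a spinorial $\tilde G$-action covering this action, such that $\lambda\in\Lambda$ acts on the fiber over $k$ as $e^{-ik\cdot\lambda}$. The Grothendieck group of the Bloch bundles is $K(G)$ \cite{FM}.

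Take a finite subgroup of $G$, a finite-dimensional spinorial representation of its preimage, and the induced representation of $\tilde G$. After Fourier transform over $\Lambda$ this becomes a Bloch bundle $\B\times\C^N$ on which $\tilde G$ acts through matrices of trigonometric polynomials, composed with complex conjugation when $\phi=-1$. Direct sums of such bundles, with these trivializations, are called \emph{atomic}. A set of orbitals is by definition an atomic bundle. A matrix-valued function between atomic bundles is \emph{symmetric} if it intertwines the actions. We need two elementary facts.

\begin{itemize}
\item[(F1)] A symmetric matrix of class $C^j$ is a $C^j$-limit of symmetric trigonometric polynomials. These can be chosen to have the same $j$-jet as the given matrix on a given finite invariant set.
\item[(F2)] Given finitely many sections of a Bloch bundle $E$, there are an atomic bundle $F$ and an equivariant map $F\to E$ whose image contains their values. The map is smooth if the sections are. In particular, $E$ is a direct summand of an atomic bundle.
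\end{itemize}

For (F1), take Fej\'er means, correct the jets by interpolation, and average over the action by conjugation, which factors through $\Gamma$. For (F2), the $\tilde G$-translates of one section define a map from the atomic bundle induced from the trivial subgroup of $G$. This construction also applies to Bloch bundles of Hilbert spaces.

\subsection{Flat projections and rational functions}

Let $Z$ be as in Definition \ref{def:flat}. Let $\mathcal R_Z$ be the set of $f\in C^r(\B)$ such that $qf$ is a trigonometric polynomial for some trigonometric polynomial $q$ without zeros outside $Z$. This is a ring, stable under complex conjugation. If $f\in\mathcal R_Z$ has no zeros then $1/f\in\mathcal R_Z$, with denominator $qf$. Hence a pointwise invertible matrix over $\mathcal R_Z$ is invertible over $\mathcal R_Z$. A symmetric projection with entries in $\mathcal R_Z$ will be called \emph{$Z$-rational}.

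\begin{lemma}\label{lem:parent}
A symmetric projection $P$ of class $C^r$ is flat away from $Z$ if and only if it is $Z$-rational. In that case one can choose $H\geqslant0$.
\end{lemma}

\begin{proof}
Let $P$ be $Z$-rational with common denominator $q$. After replacing $q$ by $\prod_{\gamma\in\Gamma}|q\circ\gamma|^2$ we may assume that $q$ is invariant and non-negative. Then $H=q(1-P)$ has the required properties.

Conversely, let $H$ be as in Definition \ref{def:flat} and let $m$ be the rank of $P$. Then $\det(t-H(k))=t^mp_k(t)$, where the coefficients of $p_k$ are trigonometric polynomials and $p_k(0)\neq0$ outside $Z$. The identity $p_k(H(k))=p_k(0)P(k)$ holds outside $Z$ by the spectral theorem, and everywhere by continuity.
\end{proof}

The next lemma is the no-go theorem of \cite{CMST,DR}, in the form that we need.

\begin{lemma}\label{lem:nogo}
Let $P$ be $Z$-rational, and let $\Sigma\subset\B\setminus Z$ be a translate of a two-dimensional subtorus. Then the Chern number of $P$ on $\Sigma$ is zero.
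\end{lemma}

\begin{proof}
On $\Sigma$ the entries of $P$ belong to the localization of $\C[z_1^{\pm1},z_2^{\pm1}]$ at the elements without zeros on $\Sigma$. This ring is factorial, so its projective modules of rank one are free. If $P$ has rank $m$, a generator of the image of $\bigwedge^mP$ is a nowhere vanishing section of the determinant of $\Ran P|_\Sigma$.
\end{proof}

\subsection{Reduction to the stable class}

Let $K_Z(G)\subset K(G)$ be the subgroup generated by the $Z$-rational projections on all atomic bundles. It contains the atomic classes, and it grows with $Z$.

We shall use the following formula several times. If $Q$ is a projection and $c=cQ$ is injective on $\Ran Q$, the projection onto $\Ran c$ is
\begin{equation}\label{eq:range}
\pi(c,Q)\;:=\;c\,(c^*c+1-Q)^{-1}c^* .
\end{equation}
It depends continuously on $c$ in the $C^r$ topology. It is $Z$-rational whenever $c$ and $Q$ are symmetric with entries in $\mathcal R_Z$.

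\begin{lemma}\label{lem:stable}
Let $P$ be a symmetric projection of class $C^r$ with $[P]\in K_Z(G)$. Then $P$ is a $C^r$-limit of $Z$-rational projections on the same atomic bundle.
\end{lemma}

\begin{proof}
Write $[P]=[Q_2]-[Q_1]$ with $Q_1,Q_2$ both $Z$-rational. By (F2) we can add an atomic bundle to both so that there is an equivariant isomorphism $\Ran Q_2\to\Ran P\oplus\Ran Q_1$. Being an isomorphism is an open condition. By (F1) we may therefore assume that its components are $PaQ_2$ and $\beta:=Q_1bQ_2$, with $a,b$ symmetric trigonometric polynomials.

The map $\beta$ is onto $\Ran Q_1$, so $Q:=Q_2-\pi(\beta^*,Q_1)$ is a $Z$-rational projection. Its range is $\ker\beta\cap\Ran Q_2$, which $Pa$ maps isomorphically onto $\Ran P$. Choose symmetric trigonometric polynomials $a_n\to Pa$ in $C^r$. For large $n$ the projections $\pi(a_nQ,Q)$ are defined and $Z$-rational. They converge in $C^r$ to $\pi(PaQ,Q)=P$.
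\end{proof}

\subsection{Index bundles}

Let $D$ be a first-order elliptic operator on a $G$-manifold on which $\Lambda$ acts freely, properly and cocompactly. Assume that $D$ intertwines spinorial actions on its source and target bundles. Its restrictions to the sections on which $\lambda\in\Lambda$ acts as $e^{-ik\cdot\lambda}$ form a smooth family of Fredholm operators $D_k:H^1_k\to L^2_k$. This family has an index $\ind D\in K(G)$.

\begin{proposition}\label{prop:index}
Let $Z\subset\B$ be finite, non-empty and invariant. Assume that $D_k$ is invertible for $k\notin Z$, with $\|D_k^{-1}\|\leqslant C\dist(k,Z)^{-1}$. Then $\ind D\in K_Z(G)$.
\end{proposition}

\begin{proof}
Write $\varrho(k):=\dist(k,Z)$. By (F2) and compactness there are an atomic bundle $F$ and a smooth equivariant map $\iota_k:F_k\to L^2_k$ such that $D_k+\iota_k:H^1_k\oplus F_k\to L^2_k$ is onto for all $k$. The kernels form a smooth Bloch bundle $E$, and $\ind D=[E]-[F]$. The projection $p:E\to F$ is invertible outside $Z$, with inverse $\xi\mapsto(-D_k^{-1}\iota_k\xi,\xi)$ of norm $O(\varrho^{-1})$.

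Identify $E$ with the range of a smooth symmetric projection $P$ on an atomic bundle $V$, and put $a:=p^*:F\to V$. This is a smooth symmetric matrix on all of $\B$. Outside $Z$ let $a^+:=(a^*a)^{-1}a^*$, so that $aa^+=P$ and $a^+P=a^+$. Since $(a^*a)^{-1}=O(\varrho^{-2})$, the derivatives of order $l$ of $a^+$ are $O(\varrho^{-2-2l})$.

Let $j:=2r+3$. By (F1) there are symmetric trigonometric polynomials $a_n$ with the same $j$-jet as $a$ on $Z$ and with $\eta_n:=\|a_n-a\|_{C^j}\to0$. By Taylor's formula the derivatives of order $l\leqslant j$ of $a_n-a$ are $O(\eta_n\varrho^{j-l})$. By the Leibniz rule, all derivatives of order at most $r$ of $(a_n-a)a^+$ are then $O(\eta_n\varrho)$. Extended by zero on $Z$, this matrix is of class $C^r$ and tends to zero in $C^r$.

Put $c_n:=P+(a_n-a)a^+$ and $P_n:=\pi(c_n,P)$. For large $n$, $P_n$ is a symmetric projection of class $C^r$ close to $P$, so $[P_n]=[E]$. Outside $Z$ one has $c_n=a_na^+$, and the rank of $c_n$ equals the rank of $F$. Hence $a_n$ is injective there, and
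$$
P_n\;=\;a_n(a_n^*a_n)^{-1}a_n^*\qquad\text{on }\ \B\setminus Z .
$$
Thus $P_n$ is $Z$-rational with denominator $\det(a_n^*a_n)$, and $\ind D=[P_n]-[F]$.
\end{proof}

\section{The generators of the stable phases in $d=3$}\label{sec:gen}

Throughout this section $G$ is a magnetic space group. A \emph{$G$-bundle} is a Hermitian vector bundle with an isometric action of $G$ itself, anti-linear exactly when $\phi=-1$. We write $KR_G$ for the corresponding $K$-theory with supports compact modulo $G$. The lattice $\Lambda$ acts freely on all the spaces below, so this is the $\Gamma$-equivariant ``Real'' $K$-theory of the quotient by $\Lambda$. A character $\chi:G\to\{\pm1\}$ will also denote the product line bundle on which $g$ acts by $\chi(g)$, composed with complex conjugation when $\phi(g)=-1$.

\subsection{Clutching pairs and their index}\label{sec:pairs}

Let $G$ act on $X:=\R^3\times\Sph^1$, where $\Sph^1=\R/\Z$, by $g(x,t)=(gx,\delta(g)t)$. For a $G$-bundle $\UU\to X$ with an invariant unitary connection consider the Dirac operator
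\begin{equation}\label{eq:dirac}
D_{\UU}\;:=\;\nabla_t-i\,\sigma\cdot\nabla_x ,
\end{equation}
acting on the sections of $S\otimes\UU$ which are \emph{antiperiodic} in $t$. By \eqref{eq:spin} it is equivariant as a map to sections of $S\otimes\delta\otimes\UU$. The homomorphism
$$
\alpha:KR_G(X)\longrightarrow K(G),\qquad\quad \alpha[\UU]:=\ind D_{\UU},
$$
is surjective by T-duality (Proposition \ref{prop:onto}).

If $U$ is a $G$-bundle over $\R^3$, we let $G$ act on the unitary automorphisms of the fibers of $U$ by
\begin{equation}\label{eq:star}
g*v\;:=\;(g\,v\,g^{-1})^{\delta(g)} .
\end{equation}
For automorphisms, \emph{invariant} will always refer to this action.

\begin{definition}[Clutching pair]
A \emph{clutching pair} $(U,u)$ consists of a $G$-bundle $U\to\R^3$ and an invariant unitary automorphism $u$ of $U$.
\end{definition}

\noindent
A clutching pair defines a $G$-bundle $\UU(U,u)$ over $X$. Its sections are the functions $\psi(x,t)\in U_x$, $t\in\R$, with $\psi(x,t+1)=u(x)\psi(x,t)$. We write $\alpha(U,u)$ for its index. This is additive under direct sums, and unchanged by invariant homotopies of $u$. The \emph{Dirac classes} are
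$$
\Delta_\chi\;:=\;\alpha(\chi,-1),\qquad\quad \chi\in\Hom(G,\{\pm1\}).
$$

\begin{lemma}\label{lem:alpha}
The following facts hold:
\begin{itemize}
\item[(1)] $\alpha(U,1)=0$ for every $U$;
\item[(2)] every element of $K(G)$ has the form $\alpha(U,u)$;
\item[(3)] $\Delta_\chi\in K_{Z_0}(G)$ for every $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) With a connection pulled back from $\R^3$, the operator is $\partial_t+B$ with $B$ self-adjoint and independent of $t$. On antiperiodic sections $\|(\pm\partial_t+B)\psi\|\geqslant\pi\|\psi\|$. So the whole family is invertible.

(2) A $G$-bundle over $X$ is a $\Gamma$-bundle over the compact space $X/\Lambda$. It is therefore a summand of a product bundle, whose index vanishes by (1). Since $\alpha$ is onto, every class is the index of a single bundle $\UU$. Let $U$ be its restriction to $t=0$. The holonomy of an invariant connection around $\Sph^1$ is invariant in the sense of \eqref{eq:star}, and parallel transport identifies $\UU$ with the bundle of a clutching pair on $U$.

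(3) The restriction of $\chi$ to $\Lambda$ is a point $k_\chi\in\B$. It lies in $Z_0$ because $\chi$ is real and invariant under conjugation. For the pair $(\chi,-1)$, antiperiodic sections are periodic functions of $t$. With the flat connection, the operator at $k$ acts on Fourier modes by the matrices
$$
2\pi i n+\sigma\cdot(k-k_\chi+b),
$$
where $n\in\Z$ and $b$ runs over the reciprocal lattice. Both singular values of this matrix equal $(4\pi^2n^2+|k-k_\chi+b|^2)^{1/2}$. Hence Proposition \ref{prop:index} applies with $Z=\{k_\chi\}$.
\end{proof}

\subsection{The determinant of a clutching pair}\label{sec:det}

Since $\R^3$ is simply connected, we can write $\det u=e^{2\pi i\theta}$ with $\theta$ real and continuous. The invariance of $u$ gives
\begin{equation}\label{eq:theta}
\theta(gx)\;=\;\eps(g)\,\theta(x)+c(g),\qquad\quad c(g)\in\Z .
\end{equation}
The restriction $w:=c|_\Lambda\in\Hom(\Lambda,\Z)$ is the \emph{winding} of the pair. We extend it to a linear form on $\R^3$. Then $\theta-w$ is $\Lambda$-periodic. Let $\theta_0$ be the affine function obtained by adding to $w$ the mean value of $\theta-w$.

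\begin{lemma}\label{lem:det}
The function $\theta_0$ satisfies \eqref{eq:theta} with the same constants $c(g)$. Moreover $\nu(\alpha(U,u))=\pm w$, with a sign which depends only on the orientation conventions.
\end{lemma}

\begin{proof}
Put $h:=\theta-\theta_0$. The affine function $\theta_0\circ g-\eps(g)\theta_0-c(g)$ equals $\eps(g)h-h\circ g$, which is periodic with mean zero. So it vanishes.

For the second claim we forget all symmetries except $\Lambda$. Choose dual coordinates $x_j$ and $y_j$ of period one on $\R^3/\Lambda$ and on $\B$, and put $\omega:=\sum_j dx_j\wedge dy_j$. The index theorem for families \cite{AS} gives
$$
c_1(\ind D_{\UU})\;=\;\pm\int_{X/\Lambda}c_1(\UU)\wedge\tfrac12\,\omega^2 .
$$
Only the component of $c_1(\UU)=c_1(\det\UU)$ which contains $dt$ contributes, and this component is $\pm\,dt\wedge\sum_jw_j\,dx_j$. The integral is therefore
$$
\pm\,(w_1\,dy_2\wedge dy_3+w_2\,dy_3\wedge dy_1+w_3\,dy_1\wedge dy_2),
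$$
which corresponds to $\pm w$.
\end{proof}

\subsection{Reduction to the dual graph}

Choose a $G$-invariant rectilinear triangulation of $\R^3$ in which the stabilizer of each simplex fixes it pointwise. The barycentric subdivision of the Voronoi tessellation of an orbit is an example. Let $Y_j$ be the $j$-skeleton of the dual cell decomposition. The graph $Y_1$ consists of the segments which join the barycenter of each tetrahedron to the barycenters of its faces.

\begin{lemma}\label{lem:graph}
If $u|_{Y_1}$ is homotopic to $1$ through invariant automorphisms, then $\alpha(U,u)$ is an integer combination of atomic classes.
\end{lemma}

\begin{proof}
Let $I:=\Sph^1\setminus\{0\}$, a line on which $G$ acts by $\delta$. For a closed invariant $Y\subset\R^3$, the group $KR_G(Y\times I)$ is the kernel of the split restriction $KR_G(Y\times\Sph^1)\to KR_G(Y\times\{0\})$. Hence
$$
z\;:=\;[\UU(U,u)]-[\UU(U,1)]\;\in\; KR_G(\R^3\times I).
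$$
One has $\alpha(z)=\alpha(U,u)$, and by hypothesis $z$ vanishes on $Y_1\times I$.

The set $Y_2\setminus Y_1$ is a disjoint union of open discs, one for each edge of the triangulation. Let $J$ be the stabilizer of an edge. The dual disc is $J$-homeomorphic to the plane $N$ normal to the edge. The group $J$ acts trivially on the direction of the edge, so $N\times I\times\R$ is the representation $\R^3\oplus\delta$. By the Thom isomorphism \eqref{eq:thom},
$$
KR_J(N\times I)\;=\;KR^1_J(\R^3\oplus\delta)\;\simeq\;K_{-1}(\mathcal A_J),
$$
where $\mathcal A_J$ is a finite-dimensional real $C^*$-algebra. The topological group $K_{-1}$ vanishes for $\R$, $\C$ and $\mathbb H$, hence also for $\mathcal A_J$. Thus $KR_G((Y_2\setminus Y_1)\times I)=0$. By exactness, $z$ vanishes on $Y_2\times I$.

It follows that $z$ comes from
$$
KR_G\big((\R^3\setminus Y_2)\times I\big)\;=\;\bigoplus_v KR_{G_v}(B_v\times I).
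$$
Here $v$ runs over representatives of the orbits of vertices, $G_v$ is the stabilizer of $v$, and $B_v$ is the open dual $3$-cell. This cell contracts equivariantly to $v$. So over $B_v\times I\times\B$ the Poincar\'e bundle is equivariantly pulled back from $\{v\}\times\B$. By excision and the projection formula, $\alpha$ maps the summand of $v$ to classes induced from virtual spinorial representations of the finite group $\tilde G_v$ (compare \cite[Section 7]{GKT}). These are differences of atomic classes.
\end{proof}

\subsection{The mirror planes}

A \emph{reflection} is an element $\rho\in G$ whose isometry is the orthogonal reflection in a plane $\Pi_\rho$. It satisfies $\rho^2=1$. We call it \emph{unitary} if $\phi(\rho)=1$ and \emph{anti-unitary} otherwise.

Let $\rho$ be unitary. Over $\Pi_\rho$ one has $\rho u\rho=u^{-1}$, so $\rho$ and $\rho u$ are self-adjoint involutions of $U|_{\Pi_\rho}$. Denoting by $n_-$ the multiplicity of the eigenvalue $-1$, put
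$$
m(\rho)\;:=\;n_-(\rho u)-n_-(\rho).
$$
This integer is additive under direct sums, and $(-1)^{m(\rho)}=\det u$ on $\Pi_\rho$. It depends only on the $G$-orbit of $\Pi_\rho$, because $\rho u^{-1}=u\rho$ is conjugate to $\rho u$. For the pair $(\chi,-1)$ one has $m(\rho)=\chi(\rho)$.

\begin{lemma}\label{lem:wall}
Let $\mathcal O$ be a $G$-orbit of planes of unitary reflections. There is a character $\chi_{\mathcal O}:G\to\{\pm1\}$ such that, for each unitary reflection $\rho$, one has $\chi_{\mathcal O}(\rho)=-1$ if and only if $\Pi_\rho\in\mathcal O$.
\end{lemma}

\begin{proof}
The family $\mathcal O$ is locally finite. For $x,y$ outside its planes, let $e(x,y)\in\Z_2$ be the parity of the number of planes which separate $x$ from $y$. Then $e(x,z)=e(x,y)+e(y,z)$ and $e(gx,gy)=e(x,y)$. So $\chi_{\mathcal O}(g):=(-1)^{e(x,gx)}$ is independent of $x$ and is a character. To evaluate it at $\rho$, take $x$ close to a generic point of $\Pi_\rho$.
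\end{proof}

\begin{lemma}\label{lem:path}
Let $\rho$ be a reflection, let $x\in\Pi_\rho$, and assume $\det u(x)=1$. Suppose either that $\rho$ is unitary with $m(\rho)=0$, or that $\rho$ is anti-unitary and $T\notin G$. Then $u(x)$ is joined to $1$ by a path of $\rho$-invariant elements of $SU(U_x)$. If $T\in G$, the path can be chosen to commute with $T$.
\end{lemma}

\begin{proof}
Complex and real Grassmannians are connected. In the first case there is therefore a path $\jmath_s$ of self-adjoint involutions from $\rho u(x)$ to $\rho$, commuting with $T$ if $T\in G$. The path $\rho\jmath_s$ has the required properties.

In the second case choose an orthonormal basis in which $\rho$ is complex conjugation. Invariance then means that $u(x)$ is a symmetric unitary matrix. So $u(x)=O\,{\rm diag}(e^{i\vartheta_l})\,O^{-1}$ with $O$ real orthogonal, and we can arrange $\sum_l\vartheta_l=0$. It suffices to scale all the $\vartheta_l$ to zero.
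\end{proof}

\subsection{The case of a vanishing Hall vector}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\mathcal D\subset K(G)$ be generated by the atomic classes and the $\Delta_\chi$. Atomic bundles are product bundles and the pairs $(\chi,-1)$ have no winding, so $\mathcal D\subset\ker\nu$. Conversely, by Lemmas \ref{lem:alpha} and \ref{lem:det} an element of $\ker\nu$ has the form $\alpha(U,u)$ with $w=0$. Adding a pair $(\chi,\pm1)$ to $(U,u)$ does not change the index modulo $\mathcal D$. We shall use this freedom to reach the hypothesis of Lemma \ref{lem:graph}.

\medskip

\emph{Step 1: the determinant.} Let $f:=\det u$. Since $w=0$, the function $\theta_0$ is constant. By Lemma \ref{lem:det}, the linear homotopy from $\theta$ to $\theta_0$ deforms the rank-one clutching pair $(1,f^{-1})$ into a pair $(1,\zeta)$ with $\zeta$ constant. One has $\zeta^{\eps(g)}=\zeta$ for all $g$. Either $\zeta=\pm1$, or $\eps$ is trivial and $\zeta$ can be rotated to $1$. Hence $\alpha(1,f^{-1})\in\mathcal D$. After adding this pair we have $\det u=1$ everywhere.

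\medskip

\emph{Step 2: the mirror integers.} All the integers $m(\rho)$ are now even. The pairs
$$
(\chi_{\mathcal O}\oplus\delta,-1)\qquad\text{and}\qquad(\chi_{\mathcal O}\delta\oplus1,-1)
$$
have determinant $1$. Their mirror integers are respectively $-2$ and $+2$ on the orbit $\mathcal O$, and $0$ on all other orbits. There are finitely many orbits. After adding finitely many such pairs we have $m(\rho)=0$ for every unitary reflection.

\medskip

\emph{Step 3: the spin lift.} This step is needed only when $T\in G$. Then $G=G_0\times\{1,T\}$ with $G_0=\ker\phi$. The bundle $U$ is the complexification of a real $G_0$-bundle $U_\R$, and $u$ is a section of $SO(U_\R)$. By adding $(1\oplus\delta\oplus1,1)$ we ensure that the rank is at least $3$, and that each reflection of $G_0$ has both eigenvalues $\pm1$ on the fibers over its plane.

Formula \eqref{eq:star} also defines an action of $G_0$ on the bundle of groups ${\rm Spin}(U_\R)$, if conjugation by $g$ is read as the induced map of Clifford algebras. This action commutes with multiplication by $-1$. Since $\R^3$ is simply connected, $u$ has exactly two lifts $\pm\tilde u$ to ${\rm Spin}(U_\R)$. Therefore
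$$
g*\tilde u\;=\;\chi_u(g)\,\tilde u
$$
for a character $\chi_u$ of $G_0$, which we extend to $G$ by $\chi_u(T)=1$. This character is multiplicative under direct sums. It equals $1$ on every reflection $\rho\in G_0$. Indeed, the sign is constant along a lift of the path of Lemma \ref{lem:path}, and that lift ends at one of the invariant elements $\pm1$.

Now consider the pair $(\chi_u\oplus\delta,-1)$. It has determinant $1$, and its mirror integers are $\chi_u(\rho)-1=0$. Its clutching function lifts to the Clifford product $e_1e_2$ of the two basis vectors. Since $(e_1e_2)^{-1}=-e_1e_2$, we get
$$
g*(e_1e_2)\;=\;\big(\chi_u(g)\,\delta(g)\,e_1e_2\big)^{\delta(g)}\;=\;\chi_u(g)\,e_1e_2 .
$$
After adding this pair the character becomes $\chi_u^2=1$. So we may assume that $\tilde u$ is invariant.

\medskip

\emph{Step 4: the deformation over $Y_1$.} If $T\notin G$, let $G':=G$ and regard $v:=u$ as an invariant section of $SU(U)$. If $T\in G$, let $G':=G_0$ and let $v:=\tilde u$, an invariant section of ${\rm Spin}(U_\R)$. In both cases $G'$ acts faithfully on $\R^3$, and the fibers of the bundle of groups are connected and simply connected. The stabilizer in $G'$ of a point of $Y_1$ is trivial, except at the barycenter of a triangle which lies in a reflection plane. There it is generated by that reflection $\rho$.

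At one barycenter $x$ in each orbit we choose a path from $v(x)$ to $1$ which is fixed by the stabilizer. For a trivial stabilizer any path will do. Otherwise we take the path of Lemma \ref{lem:path}, or its lift to ${\rm Spin}$ if $T\in G$. Should the lift end at $-1$, we continue it by $-(\cos s+\sin s\;e_+e_-)$ for $0\leqslant s\leqslant\pi$, where $e_\pm$ are unit vectors with $\rho e_\pm=\pm e_\pm$. This continuation is $\rho$-invariant.

We transport these paths by $G'$. The segments of $Y_1$ have trivial stabilizers and the fibers are simply connected. So the homotopy extends over one segment in each orbit, and then over all of $Y_1$ by equivariance. This gives a $G$-invariant homotopy from $u|_{Y_1}$ to $1$. By Lemma \ref{lem:graph}, $\alpha(U,u)\in\mathcal D$.
\end{proof}

\section{Chern layers and the density of flat projections}\label{sec:layers}

It remains to realize the non-zero Chern classes. We do this first for a single plane, and then for a stack of planes.

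\subsection{A single Chern layer}

Let $L$ be a magnetic layer group, and let $n$ be a unit normal of its plane. Write $A_gn=\eta(g)n$ with $\eta(g)=\pm1$. The element $g$ acts on the two-dimensional Brillouin torus with degree $\delta(g)\eta(g)$, and it conjugates the fibers when $\phi(g)=-1$. So it multiplies Chern numbers by $\eps(g)\eta(g)$. A non-zero Chern number therefore requires
\begin{equation}\label{eq:polar}
A_gn\;=\;\eps(g)\,n\qquad\text{for all } g .
\end{equation}

\begin{lemma}\label{lem:layer}
If $L$ satisfies \eqref{eq:polar}, then $K_{\{0\}}(L)$ contains a class with Chern number $1$.
\end{lemma}

\begin{proof}
Take $n$ as the third coordinate axis. By \eqref{eq:spin} and \eqref{eq:polar}, each $s_g$ preserves the eigenspaces $S_\uparrow$ and $S_\downarrow$ of $\sigma_3$. The operator $-i(\sigma_1\partial_1+\sigma_2\partial_2)$ on the plane restricts to an equivariant operator $-i(\partial_1+i\partial_2)$ from $S_\uparrow$ to $S_\downarrow\otimes\delta$. On Fourier modes it acts by $(k_1+b_1)+i(k_2+b_2)$. Hence Proposition \ref{prop:index} applies with $Z=\{0\}$. The only degeneracy of the family is the simple zero of $k_1+ik_2$, so its index has Chern number $\pm1$.
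\end{proof}

\subsection{Stacks of Chern layers}

\begin{proposition}\label{prop:stack}
Let $G$ be a magnetic space group, and let $\nu\neq0$ be the Hall vector of some class in $K(G)$. Then $\ell_\nu$ is invariant, and $K_{\ell_\nu}(G)$ contains a class with Hall vector $\nu$.
\end{proposition}

\begin{proof}
Write the given class as $\alpha(U,u)$, so that $w=\pm\nu$. By Lemma \ref{lem:det}, $G$ permutes the parallel planes
$$
\Pi_j\;:=\;\{\theta_0=j\},\qquad j\in\Z,
$$
and their common normal $n$ satisfies \eqref{eq:polar} for all $g\in G$. In particular $\ell_\nu$ is invariant. The stabilizer $L_j$ of $\Pi_j$ is a magnetic layer group with lattice $\Lambda_0:=\Lambda\cap\ker w$. The line $\ell_\nu$ is the set of $k\in\B$ which are trivial on $\Lambda_0$. Write $w=p\,w_0$, with $p$ a positive integer and $w_0$ primitive. The planes then form $p$ orbits under $\Lambda$.

Choose one plane $\Pi_j$ in each $G$-orbit. Write the class of Lemma \ref{lem:layer} for $L_j$ as a difference of $\{0\}$-rational projections. Induce each of these projections $Q$ to $G$, by placing the copy $gQg^{-1}$ on the plane $g\Pi_j$. Induction takes atomic bundles to atomic bundles. The Bloch matrix of the induced projection is block diagonal, with one block for each $\Lambda$-orbit of planes $g\Pi_j$. That block is $Q$ evaluated at the restriction of $g^{-1}k$ to $\Lambda_0$, complex conjugated if $\phi(g)=-1$. So the induced projection is $\ell_\nu$-rational.

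By \eqref{eq:polar}, all the planes carry the same Chern number with respect to $n$. Each $\Lambda$-orbit of planes therefore contributes the same generator of $\bigwedge^2\Lambda_0$ to the first Chern class, and this generator corresponds to $\pm w_0$. The sum of the induced classes has Hall vector $\pm p\,w_0=\pm\nu$. We change its sign if necessary.
\end{proof}

\subsection{Density in $d=3$ and in $d=2$}

Theorem \ref{thm:gen} and Lemma \ref{lem:alpha} (3) show that, for every magnetic space group,
\begin{equation}\label{eq:kernel}
\ker\nu\;\subset\;K_{Z_0}(G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If $\nu=0$, then $[P]\in K_{Z_0}(G)$ by \eqref{eq:kernel}. If $\nu\neq0$, we first subtract the class of Proposition \ref{prop:stack} and obtain $[P]\in K_{Z_0\cup\ell_\nu}(G)$. In both cases the approximation follows from Lemmas \ref{lem:stable} and \ref{lem:parent}.

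Finally, let a projection be flat away from a finite set $Z$. Each of the three coordinate $2$-tori has a translate which misses $Z$. By Lemmas \ref{lem:parent} and \ref{lem:nogo}, applied with $r=0$, the three components of its Hall vector vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Denote the layer group by $L$, its Brillouin torus by $\B_L$, and its set \eqref{eq:Z0} by $Z_0^L$. By Lemmas \ref{lem:stable} and \ref{lem:parent}, it is enough to show that every $y\in K(L)$ lies in $K_{Z_0^L}(L)$. If $y$ has non-zero Chern number then \eqref{eq:polar} holds, and we can subtract a multiple of the class of Lemma \ref{lem:layer}. So we may assume that the Chern number of $y$ is zero.

Let $G:=\Z n\rtimes L$ be generated by $L$ and the translation by $n$. This is a magnetic space group with Brillouin torus $\B_L\times U(1)$. Pulling back along the first projection gives a map $K(L)\to K(G)$, and restriction to $k\cdot n=0$ is a left inverse of it. The pullback of $y$ has zero Hall vector. By \eqref{eq:kernel}, it is a difference of $Z_0$-rational projections for $G$.

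A finite subgroup of $G$ maps injectively to $L$, so atomic bundles for $G$ restrict to atomic bundles for $L$. Moreover $Z_0\cap\{k\cdot n=0\}=Z_0^L$. Hence these projections restrict to $Z_0^L$-rational projections, and their difference is $y$.
\end{proof}

\appendix

\section{A short reminder of crystallographic T-duality}\label{app}

Let $\hat G$ be a discrete group acting properly and cocompactly by isometries on a Euclidean space $V$ of dimension $n$. Let $\hat\Lambda\subset\hat G$ be a normal lattice of translations with finite quotient $\Gamma$. Let $\phi:\Gamma\to\{\pm1\}$ mark the anti-linear elements, and let $\mathfrak t$ be a $\phi$-twisted extension of $\Gamma$. Write $\hat\B$ for the dual torus of $\hat\Lambda$.

\begin{theorem}[Gomi, Kubota and Thiang \cite{GKT}]\label{thm:GKT}
The Fourier--Mukai map
$$
{}^\phi K_\Gamma^{\,n,\;\mathfrak t-\mathfrak v}\big(V/\hat\Lambda\big)\;\longrightarrow\;{}^\phi K_\Gamma^{\,0,\;\mathfrak t+\mathfrak s}\big(\hat\B\big)
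$$
between Freed--Moore $K$-groups is an isomorphism. Here $\mathfrak v$ is the twist of the representation $V$, and $\mathfrak s$ is the twist of the extension $\hat\Lambda\to\hat G\to\Gamma$.
\end{theorem}

The group on the right is the $K$-group of the $\mathfrak t$-twisted Bloch bundles of $\hat G$. The group on the left is the $K$-group of $\mathfrak t$-twisted equivariant bundles of graded Clifford modules over $V/\hat\Lambda$. The map pulls back to $V/\hat\Lambda\times\hat\B$, tensors with the Poincar\'e bundle, and pushes forward along $V/\hat\Lambda$. In other words, it takes the index of the family of Dirac operators.

\begin{proposition}\label{prop:onto}
For a magnetic space group $G$, the homomorphism $\alpha:KR_G(X)\to K(G)$ of Section \ref{sec:pairs} is surjective.
\end{proposition}

\begin{proof}
Let $V=\R^3\oplus\delta$, and let $\hat G=\Z\rtimes_\delta G$, where $\Z$ translates the last coordinate $t$. Let $\mathfrak t$ be the twist of the double group. The symbol of \eqref{eq:dirac} makes $S\oplus(S\otimes\delta)$ an irreducible graded module over the complex Clifford algebra of $V$, with a compatible $\mathfrak t$-twisted action. Tensoring with this module identifies $KR_G(X)$ with the source in Theorem \ref{thm:GKT}.

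Here $\hat\B=\B\times U(1)$, and $\alpha$ is the Fourier--Mukai map followed by restriction to $\B\times\{-1\}$. This restriction is surjective, because pulling back along $\hat\B\to\B$ is a right inverse of it.
\end{proof}

The same Clifford module gives the Thom isomorphism used in Lemma \ref{lem:graph} (see \cite[Section 3]{GKT}). For a finite subgroup $J\subset G$ it reads
\begin{equation}\label{eq:thom}
KR_J^{\,j}(\R^3\oplus\delta)\;\simeq\;K_{-j}(\mathcal A_J),
\end{equation}
where $\mathcal A_J$ is the finite-dimensional real $C^*$-algebra whose modules are the spinorial representations of the preimage of $J$ in $\tilde G$.

\end{document}
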